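\documentclass{scrartcl}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\off}{off}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{A short proof of complex phase retrieval from subgaussian measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In phase retrieval one observes the intensities $|\langle \xi^{(i)},x_0\rangle|^2$ of a signal $x_0\in\C^n$ and seeks $x_0$ up to a global phase. Krahmer and St\"oger proved that PhaseLift does this stably from $O(n)$ measurement vectors with i.i.d.\ subgaussian entries, even without a small-ball assumption, for all signals that are not too peaky. We give a short, elementary proof of their theorem. It rests on one matrix inequality, one second moment and one exponential moment. It needs no splitting of cones, small-ball method, Hanson--Wright inequality, restricted isometry property or dual certificate. It also improves the sample size, the failure probability, the error bound and the class of signals.
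\end{abstract}

\section{Introduction}

The task in phase retrieval is to determine $x_0\in\C^n$, up to a unimodular factor, from the data
\begin{equation}\label{eq:model}
y_i=|\langle \xi^{(i)},x_0\rangle|^2+w_i,\qquad i=1,\dots,m.
\end{equation}
The vectors $\xi^{(i)}\in\C^n$ are known and the noise $w\in\R^m$ is not. For Gaussian vectors, the semidefinite program PhaseLift solves this problem as soon as $m$ is a large enough multiple of $n$ \cite{CSV,DH,CL}. For other distributions there are two obstructions. If the entries of the $\xi^{(i)}$ have constant modulus, all coordinate vectors produce the same data. If the entries are real, so do $x_0$ and $\overline{x_0}$. Krahmer and St\"oger \cite{KS}, extending a real-valued result of Krahmer and Liu \cite{KL}, showed that PhaseLift succeeds for i.i.d.\ subgaussian entries once these two obstructions are quantitatively excluded.

Their proof divides the possible error matrices $Z$ into two cones. One cone is treated by a restricted isometry property. The other is treated by Mendelson's small-ball method, which in turn requires the Paley--Zygmund and Hanson--Wright inequalities, a bound on the diagonal of $Z$, and an estimate of a Rademacher complexity.

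We show that no such division is needed if all quantities are compared with the trace norm. The trace norm of every possible error matrix is controlled by its trace and its off-diagonal part when the signal is flat. These are precisely the terms that the second moment of $\xi^*Z\xi$ always detects. Higher moments of $\xi^*Z\xi$ are bounded in terms of the trace norm by the triangle inequality, so $\E|\xi^*Z\xi|$ is at least a multiple of the trace norm. Finally, the empirical mean of $|\xi^*Z\xi|$ cannot fall far below its expectation anywhere on the trace norm ball. This last step uses neither positivity nor low rank. The complete argument is in Sections~\ref{sec:proof}--\ref{sec:deviation}.

\section{Background}

\subsection{Notation}

We write $\mathcal S^n$ for the Hermitian $n\times n$ matrices and $\mathcal S^n_+$ for the positive semidefinite ones. The operator norm, the Hilbert--Schmidt norm and the trace norm (the sum of the singular values) are $\|\cdot\|$, $\|\cdot\|_{HS}$ and $\|\cdot\|_1$. For vectors, $\|\cdot\|$ is the Euclidean norm. We split a matrix into its diagonal and off-diagonal parts as $Z=\diag(Z)+\off(Z)$. The letters $c,C,C_0,C_1,\dots$ stand for positive universal constants. For $0<\mu\le1$ let
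\[
\X_\mu=\{x\in\C^n\setminus\{0\}:\ \|x\|_\infty\le\mu\|x\|\},
\]
so that $\X_1$ contains every nonzero signal.

\subsection{PhaseLift}

Define $\A:\mathcal S^n\to\R^m$ by $\A(Z)_i=(\xi^{(i)})^*Z\xi^{(i)}$. Then \eqref{eq:model} becomes $y=\A(x_0x_0^*)+w$. As in \cite{CL,KS}, we consider the program
\begin{equation}\label{eq:sdp}
\text{minimize }\ \|\A(X)-y\|_{\ell_1}\quad\text{over }X\in\mathcal S^n_+ .
\end{equation}

\subsection{Subgaussian measurements}\label{sec:model}

Throughout, $\xi^{(1)},\dots,\xi^{(m)}$ are independent copies of a vector $\xi\in\C^n$ whose entries are i.i.d.\ and satisfy
\[
\E\xi_1=0,\qquad \E|\xi_1|^2=1,\qquad \E\exp(|\xi_1|^2/K^2)\le2 .
\]
Jensen's inequality gives $K\ge1$. Write $\|\eta\|_{\psi_2}=\inf\{t>0:\E e^{|\eta|^2/t^2}\le2\}$. Independent centered real random variables obey $\|\sum_j\eta_j\|_{\psi_2}^2\le C\sum_j\|\eta_j\|_{\psi_2}^2$ \cite[Proposition 2.6.1]{V}. Applying this to the real and imaginary parts of $\xi^*u$, we find $L=C_0K\ge1$ such that $\E\exp(|\xi^*u|^2/L^2)\le2$ for all unit vectors $u\in\C^n$. In other words, $Y=|\xi^*u|^2/L^2$ satisfies $\sum_{k\ge1}\E Y^k/k!\le1$. We need only two consequences, both immediate from this series:
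\begin{equation}\label{eq:subg}
(\E Y^6)^{1/6}\le(6!)^{1/6}\le3,\qquad\qquad \E\cosh(sY)\le1+s^2\quad(0\le s\le1).
\end{equation}

\subsection{Previous work}

The theorem to be reproved is the following. Lemma and theorem numbers for \cite{KS} refer to the arXiv version.

\begin{theorem}[{\cite[Theorem 2]{KS}}]\label{thm:KS}
Let $\beta\in(0,1)$, $|\E\xi_1^2|^2\le1-\beta$ and $m\ge C_1K^{20}\beta^{-5/2}n$. Outside an event of probability $O(\exp(-m\beta^4/(C_2K^{16})))$, every minimizer $\hat X$ of \eqref{eq:sdp} obeys
\[
\|\hat X-x_0x_0^*\|_1\le C_3\frac{K^8}{\beta^{5/2}}\,\frac{\|w\|_{\ell_1}}{m},
\]
simultaneously for all $x_0\in\X_{1/81}$ and $w\in\R^m$. If also $\E|\xi_1|^4\ge1+\beta$, the same is true for all $x_0\ne0$.
\end{theorem}

Two recent papers are closely related. Huang and Li \cite{HL} allow heavy tails and higher rank, using the small-ball method and the null space property. They assume $\E|\xi_1|^4>1$, which excludes entries of constant modulus. Sun and Xu \cite{SX} analyze \eqref{eq:sdp} for Gaussian vectors by comparing $\frac1m\|\A(Z)\|_{\ell_1}$ uniformly with $\E|\xi^*Z\xi|$, which they study through rotation invariance. Our proof has the same outline as theirs. For differences of two rank-one matrices, this outline goes back to Eldar and Mendelson \cite{EM} and was combined with flatness in \cite{KL}.

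Several individual steps are also known. The decomposition of $Z$ along $x_0$ and $x_0^\perp$ is that of \cite{CSV}, and it is used in \cite[Lemma 7]{KS}. The second moment of $\xi^*Z\xi$ is computed in \cite[Lemma 9]{KS}. Bounding a first moment from below by H\"older's inequality is Littlewood's classical device; for quadratic measurements see \cite{CCG}. Section~\ref{sec:deviation} combines symmetrization, an easy case of the contraction principle \cite[Theorem 4.12]{LT}, and a net argument as in \cite{KRT} and \cite[Lemma 10]{KS}. We prove each of these steps in the form needed. Our contribution is the inequality in Lemma~\ref{lem:matrix}, together with the observation that working in the trace norm makes the remaining machinery unnecessary.

\section{Main results}

\subsection{Complex signals and complex measurement vectors}

\begin{theorem}\label{thm:main}
Let the measurement vectors be as in Section~\ref{sec:model}. Let $\beta\in(0,1]$, suppose that $|\E\xi_1^2|^2\le1-\beta$, and let
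\begin{equation}\label{eq:m}
m\ge C_1\frac{K^{10}}{\beta^{5/2}}\,n .
\end{equation}
With probability at least $p_\beta=1-2\exp(-m\beta^{5/2}/(C_2K^{10}))$, both of the following hold.
\begin{enumerate}
\item For all $x_0\in\X_{1/4}$ and all $w\in\R^m$, every minimizer $\hat X$ of \eqref{eq:sdp} satisfies
\begin{equation}\label{eq:error}
\|\hat X-x_0x_0^*\|_1\le C_3\frac{K^3}{\beta^{5/4}}\,\frac{\|w\|_{\ell_1}}{m}.
\end{equation}
\item If also $\E|\xi_1|^4\ge1+\beta$, then \eqref{eq:error} holds for all $x_0\in\C^n\setminus\{0\}$ and all $w\in\R^m$.
\end{enumerate}
\end{theorem}

Since $K\ge1\ge\beta$ and $\X_{1/81}\subset\X_{1/4}$, this contains Theorem~\ref{thm:KS}.

\begin{remark}
Lemma 3 of \cite{KS}, on which the proof there relies, assumes $m\ge CK^{20}\beta^{-5}n$. This is more than Theorem~\ref{thm:KS} asks for. Theorem~\ref{thm:main} confirms the exponent $5/2$ as stated.
\end{remark}

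\begin{remark}\label{rem:sharp}
The constant $1/4$ is chosen for convenience. The first statement extends to $\X_\mu$ for every $\mu<1/\sqrt2$, with $\beta$ replaced by $(1-2\mu^2)^2\beta$ in \eqref{eq:m}, \eqref{eq:error} and $p_\beta$. No bound of this form is possible for $\mu=1/\sqrt2$. We prove both claims in Section~\ref{sec:sharp}, which is not needed for the theorems.
\end{remark}

\subsection{Real signals and complex measurement vectors}

The same proof gives the companion result \cite[Theorem 3]{KS}, with the same improvements.

\begin{theorem}\label{thm:real}
Suppose that $x_0$ is restricted to $\R^n$ and that \eqref{eq:sdp} is solved over $\mathcal S^n_+\cap\R^{n\times n}$. Then Theorem~\ref{thm:main} holds without the hypothesis on $\E\xi_1^2$. In particular, one may take $\beta=1$ in its first statement.
\end{theorem}

\section{Proof of main results}\label{sec:proof}

We need a lower bound for $\|\A(Z)\|_{\ell_1}$ when $Z=X-x_0x_0^*$ and $X\in\mathcal S^n_+$. The first lemma, proved in Section~\ref{sec:mean}, provides it in expectation.

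\begin{lemma}\label{lem:mean}
Let $Z=X-x_0x_0^*$ with $X\in\mathcal S^n_+$ and $x_0\neq0$, and let $\beta\in(0,1]$. Assume that
\begin{enumerate}
\item[(a)] $|\E\xi_1^2|^2\le1-\beta$ or $Z$ is real, and
\item[(b)] $x_0\in\X_{1/4}$ or $\E|\xi_1|^4\ge1+\beta$.
\end{enumerate}
Then $\E|\xi^*Z\xi|\ge\kappa\|Z\|_1$, where $\kappa=c\,\beta^{5/4}L^{-3}$ and $c\le1$ is universal.
\end{lemma}

The second lemma, proved in Section~\ref{sec:deviation}, passes from the expectation to the sample. It holds for all Hermitian matrices at once.

\begin{lemma}\label{lem:deviation}
Let $0<\delta\le1$. With probability at least $1-2\cdot81^n\exp(-m\delta^2/(64L^4))$,
\begin{equation}\label{eq:deviation}
\frac1m\|\A(Z)\|_{\ell_1}\ge\E|\xi^*Z\xi|-\delta\|Z\|_1\qquad\text{for all }Z\in\mathcal S^n .
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:real}]
Apply Lemma~\ref{lem:deviation} with $\delta=\kappa/2$. Then $\delta^2/L^4$ is a universal multiple of $\beta^{5/2}/K^{10}$. For $C_1$ and $C_2$ large enough, \eqref{eq:m} absorbs the factor $81^n$, and \eqref{eq:deviation} holds with probability at least $p_\beta$.

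On this event, take any $x_0$, $w$ and $\hat X$ as in the theorems, and put $Z=\hat X-x_0x_0^*$. In every case $Z$ satisfies the hypotheses of Lemma~\ref{lem:mean}. Since $x_0x_0^*$ is feasible, $\|\A(Z)-w\|_{\ell_1}\le\|w\|_{\ell_1}$. Therefore
\[
\frac\kappa2\|Z\|_1\le\frac1m\|\A(Z)\|_{\ell_1}\le\frac2m\|w\|_{\ell_1},
\]
which is \eqref{eq:error}.
\end{proof}

\section{Proof of Lemma~\ref{lem:mean}}\label{sec:mean}

Positivity and flatness enter only through the following inequality.

\begin{lemma}\label{lem:matrix}
If $X\in\mathcal S^n_+$, $x_0\in\X_\mu$ and $Z=X-x_0x_0^*$, then
\[
\|Z\|_1\le\Tr Z+3\|\off(Z)\|_{HS}+3\mu\|\diag(Z)\|_{HS}.
\]
\end{lemma}

\begin{proof}
Let $x=x_0/\|x_0\|$ and $Q=I-xx^*$. We have
\[
Z=QZQ+x(Zx)^*+(QZx)x^* .
\]
The first term equals $QXQ\in\mathcal S^n_+$, so its trace norm is its trace, $\Tr Z-x^*Zx$. Each of the other two terms has trace norm at most $\|Zx\|$. Hence $\|Z\|_1\le\Tr Z+3\|Zx\|$. Finally, $\|Zx\|\le\|\off(Z)\|_{HS}+\mu\|\diag(Z)\|_{HS}$, because $\|x\|=1$ and $\|x\|_\infty\le\mu$.
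\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mean}]
Normalize $\|Z\|_1=1$, and write $q=\xi^*Z\xi$ and $\sigma^2=\E q^2$. The summands in
\[
q=\Tr Z+\sum_jZ_{jj}(|\xi_j|^2-1)+\sum_{j<k}2\re\big(Z_{jk}\overline{\xi_j}\xi_k\big)
\]
are orthogonal in $L_2$. Indeed, for any two of them some $\xi_l$ occurs in only one, and integrating over $\xi_l$ annihilates that one. By (a),
\[
\E\big[2\re(Z_{jk}\overline{\xi_j}\xi_k)\big]^2=2|Z_{jk}|^2+2|\E\xi_1^2|^2\re(Z_{jk}^2)\ge2\beta|Z_{jk}|^2 .
\]
Consequently,
\begin{equation}\label{eq:second}
\sigma^2\ge(\Tr Z)^2+\beta\|\off(Z)\|_{HS}^2+(\E|\xi_1|^4-1)\|\diag(Z)\|_{HS}^2 ,
\end{equation}
where all three terms are nonnegative.

We insert this into Lemma~\ref{lem:matrix}. If $x_0\in\X_{1/4}$, we use $\|\diag(Z)\|_{HS}\le\|Z\|_1=1$ and obtain $1\le4\sigma/\sqrt\beta+3/4$. If $\E|\xi_1|^4\ge1+\beta$, we take $\mu=1$ and obtain $1\le7\sigma/\sqrt\beta$. In both cases $\sigma\ge\sqrt\beta/16$.

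By the spectral theorem, $q=\sum_j\lambda_j|\xi^*u_j|^2$ with unit vectors $u_j$ and $\sum_j|\lambda_j|=1$. The triangle inequality in $L_6$ and \eqref{eq:subg} give $(\E q^6)^{1/6}\le3L^2$. H\"older's inequality $\sigma^2\le(\E|q|)^{4/5}(\E q^6)^{1/5}$ now yields
\[
\E|q|\ge\frac{\sigma^{5/2}}{(3L^2)^{3/2}}\ge c\,\frac{\beta^{5/4}}{L^3}.\qedhere
\]
\end{proof}

\section{Proof of Lemma~\ref{lem:deviation}}\label{sec:deviation}

\begin{proof}
All suprema below are over $\{Z\in\mathcal S^n:\|Z\|_1\le1\}$. Write $q_i=\A(Z)_i$, regarded as a function of $Z$, and
\[
S=\sup\sum_{i=1}^m\big(\E|q_i|-|q_i|\big).
\]
By homogeneity, \eqref{eq:deviation} holds whenever $S\le\delta m$. We bound $\E e^{tS}$ for $t=s/(4L^2)$, where $s=\delta/(8L^2)\le1$.

Let $(q_i')$ come from an independent copy of the sample, and let $(\eps_i)$ be independent uniform signs. Jensen's inequality, the symmetry of $|q_i'|-|q_i|$, and the Cauchy--Schwarz inequality give
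\begin{equation}\label{eq:symm}
\E e^{tS}\le\E\exp\Big(t\sup\sum_i\eps_i\big(|q_i'|-|q_i|\big)\Big)\le\E\exp\Big(2t\sup\sum_i\eps_i|q_i|\Big).
\end{equation}

Next we remove the absolute values, one index $i$ at a time. Condition on everything except $\eps_i$, and let $a=a(Z)$ be the sum of the other terms. Then
\[
\sup(a+|q_i|)=\max_\pm\,\sup(a\pm q_i),\qquad\sup(a-|q_i|)\le\min_\pm\,\sup(a\pm q_i).
\]
So replacing $\eps_i|q_i|$ by $\eps_iq_i$ cannot decrease the last expectation in \eqref{eq:symm}. After $m$ replacements the supremum has become
\[
\sup\Tr(WZ)=\|W\|,\qquad\text{where }W=\sum_i\eps_i\,\xi^{(i)}(\xi^{(i)})^* .
\]

The unit sphere of $\C^n\cong\R^{2n}$ has a $\frac14$-net $\mathcal N$ with at most $9^{2n}$ points \cite[Corollary 4.2.13]{V}. For unit vectors with $\|u-v\|\le\frac14$ we have $|u^*Wu-v^*Wv|\le\frac12\|W\|$, so $\|W\|\le2\max_{u\in\mathcal N}|u^*Wu|$. Independence and \eqref{eq:subg} now give
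\[
\E e^{tS}\le\E e^{2t\|W\|}\le\sum_{u\in\mathcal N}\sum_\pm\E e^{\pm4t\,u^*Wu}
=2\sum_{u\in\mathcal N}\Big(\E\cosh\frac{s|\xi^*u|^2}{L^2}\Big)^m\le2\cdot81^ne^{ms^2}.
\]
Since $t\delta=2s^2$, Markov's inequality shows that $\mathbb P(S>\delta m)\le2\cdot81^ne^{-ms^2}$, as claimed.
\end{proof}

\section{Proof of Remark~\ref{rem:sharp}}\label{sec:sharp}

For $\mu<1/\sqrt2$ we replace Lemma~\ref{lem:matrix} by
\begin{equation}\label{eq:sharp}
(1-2\mu^2)\|Z\|_1\le\Tr Z+4\|\off(Z)\| .
\end{equation}
(The factor $1-2\mu^2$ also occurs in a moment bound of \cite{KL} for products of two real linear forms.) Together with \eqref{eq:second}, this gives $\sigma\ge(1-2\mu^2)\sqrt\beta/5$ when $\|Z\|_1=1$. The rest of the proof is unchanged.

To prove \eqref{eq:sharp}, note that the quadratic form of $Z$ is nonnegative on $x_0^\perp$, so $Z$ has at most one negative eigenvalue. If there is none, \eqref{eq:sharp} is clear. Otherwise call it $-\lambda$. Then $\|Z\|_1=\Tr Z+2\lambda$, and all eigenvalues are at most $\Tr Z+\lambda$. By Weyl's inequality, some diagonal entry satisfies $Z_{jj}\le-\lambda+\|\off(Z)\|$. A scalar multiple of $x_0$ has the form $\sqrt p\,e_j+\sqrt{1-p}\,v$, with $p\le\mu^2$ and a unit vector $v\perp e_j$. The vector $u=\sqrt{1-p}\,e_j-\sqrt p\,v$ is orthogonal to $x_0$, and $e_j^*Zv=e_j^*\off(Z)v$. Hence
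\[
0\le u^*Zu\le-(1-p)\lambda+p(\Tr Z+\lambda)+2\|\off(Z)\| .
\]
This rearranges to $(1-2p)(\Tr Z+2\lambda)\le\Tr Z+4\|\off(Z)\|$, which implies \eqref{eq:sharp}.

For the second claim, let $\xi_1$ be uniform on the unit circle and let $x_0=e_1+e_2\in\X_{1/\sqrt2}$. For $0<t<1$ put $z=\sqrt{1+t}\,e_1+\sqrt{1-t}\,e_2$ and $Z=zz^*-x_0x_0^*$. Then $\|Z\|_1\ge2t$, while $|\xi^*Z\xi|\le2(1-\sqrt{1-t^2})\le2t^2$. For the noise $w=\A(Z)$, the matrix $zz^*$ minimizes \eqref{eq:sdp}, and its error is at least $t^{-1}\|w\|_{\ell_1}/m$. Letting $t\to0$ rules out any bound of the form \eqref{eq:error}.\qed

\begin{thebibliography}{99}

\bibitem{CL}
E.~J. Cand\`es and X.~Li.
Solving quadratic equations via PhaseLift when there are about as many equations as unknowns.
\emph{Found. Comput. Math.}, 14(5):1017--1026, 2014.

\bibitem{CSV}
E.~J. Cand\`es, T.~Strohmer, and V.~Voroninski.
PhaseLift: exact and stable signal recovery from magnitude measurements via convex programming.
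\emph{Comm. Pure Appl. Math.}, 66(8):1241--1274, 2013.

\bibitem{CCG}
Y.~Chen, Y.~Chi, and A.~J. Goldsmith.
Exact and stable covariance estimation from quadratic sampling via convex programming.
\emph{IEEE Trans. Inform. Theory}, 61(7):4034--4059, 2015.

\bibitem{DH}
L.~Demanet and P.~Hand.
Stable optimizationless recovery from phaseless linear measurements.
\emph{J. Fourier Anal. Appl.}, 20(1):199--221, 2014.

\bibitem{EM}
Y.~C. Eldar and S.~Mendelson.
Phase retrieval: stability and recovery guarantees.
\emph{Appl. Comput. Harmon. Anal.}, 36(3):473--494, 2014.

\bibitem{HL}
G.~Huang and S.~Li.
Low-rank matrix recovery via heavy-tailed quadratic sampling.
arXiv:2607.08671, 2026.

\bibitem{KL}
F.~Krahmer and Y.-K. Liu.
Phase retrieval without small-ball probability assumptions.
\emph{IEEE Trans. Inform. Theory}, 64(1):485--500, 2018.

\bibitem{KS}
F.~Krahmer and D.~St\"oger.
Complex phase retrieval from subgaussian measurements.
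\emph{J. Fourier Anal. Appl.}, 26(6), 2020. arXiv:1906.08385.

\bibitem{KRT}
R.~Kueng, H.~Rauhut, and U.~Terstiege.
Low rank matrix recovery from rank one measurements.
\emph{Appl. Comput. Harmon. Anal.}, 42(1):88--116, 2017.

\bibitem{LT}
M.~Ledoux and M.~Talagrand.
\emph{Probability in Banach Spaces}.
Springer, 1991.

\bibitem{SX}
M.~Sun and Z.~Xu.
Optimal condition numbers in low-rank positive semidefinite matrix sensing.
arXiv:2608.22418, 2026.

\bibitem{V}
R.~Vershynin.
\emph{High-Dimensional Probability}.
Cambridge University Press, first edition, 2018.

\end{thebibliography}

\end{document}
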